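\documentclass{amsart}
\usepackage{amssymb,enumerate,yhmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\let\le=\leqslant \let\ge=\geqslant

\begin{document}
\title[Logarithmic forms and Morita equivalence]{$\w\D$-modules on quasi-Stein spaces: logarithmic forms and Morita equivalence}
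\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth connected quasi-Stein rigid analytic space whose cotangent bundle is generically spanned by closed logarithmic $1$-forms. We show that every linear equivalence between the category of coadmissible $\w\D$-modules on $Y$ and that of another smooth quasi-Stein space comes from an isomorphism of spaces and a line bundle with integrable connection. This applies to the Drinfeld and Lubin--Tate towers and to affine varieties of maximal quasi-Albanese dimension. It settles the Morita problem for $\w\D$ on the analytifications of smooth affine curves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Recovering a space from its differential operators}
Stafford and Smith asked whether an affine variety is determined by its ring of differential operators; see the survey of Berest and Wilson \cite[\S4]{BW}. The same question can be asked about the Morita class of this ring, that is, about the category of $\D$-modules. For smooth complex affine curves the answer is positive \cite[Theorem 3.3]{BW}, by work of Makar-Limanov \cite{ML} and of Cannings and Holland \cite{CH}. In a related direction, an abelian variety is determined by its derived category of $\D$-modules \cite{Fav}.

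In rigid analytic geometry the role of $\D$ is played by the sheaf $\w\D$ of infinite-order differential operators of Ardakov and Wadsley \cite{AW1}. Coherent modules are replaced by coadmissible ones, and affine varieties by quasi-Stein spaces. This paper is about the rigid analytic form of the Morita problem: does the category of coadmissible $\w\D$-modules determine a smooth quasi-Stein space, and what are its autoequivalences? We know of no published answer, even for the analytification of an affine curve.

The algebraic arguments depend on the order and the principal symbol of an operator, and a section of $\w\D$ has neither. What is needed in their place is a theorem of Liouville type. Indeed, $\w\D(X)$ is a deformation of the ring of analytic functions on $T^\ast X$, and an isomorphism $T^\ast X\to T^\ast Y$ respects the fibrations if all analytic maps $\mathbb{A}^1\to Y$ are constant. Logarithmic $1$-forms are a classical obstruction to such maps; compare the non-archimedean Picard theorems in \cite[\S4.5]{Ber} and \cite{Cherry}. We show that this obstruction survives quantisation.

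\subsection{Main results}\label{Results}
Let $K$ be a complete discretely valued field of characteristic zero. In what follows $X$ and $Y$ are smooth connected quasi-Stein spaces over $K$ of positive dimension.

\begin{defn} A \emph{logarithmic form} on $Y$ is a $1$-form $f^\ast\omega$, where $Z$ is a smooth quasi-compact rigid space, $\Delta\subset Z$ is a possibly empty strict normal crossings divisor, $f\colon Y\to Z\setminus\Delta$ is a morphism, and $\omega$ is a closed section of $\Omega^1_Z(\log\Delta)$.
\end{defn}

For example, $dg$ is logarithmic if $g$ is bounded, and $dg/g$ is logarithmic if $g$ is a unit. An isomorphism $\varphi\colon X\to Y$ and a line bundle $L$ on $X$ with integrable connection give an equivalence $\N\mapsto\varphi_\ast(\N\otimes_\O L)$ on coadmissible $\w\D$-modules. We call a functor \emph{standard} if it is isomorphic to one of these.

\begin{MainThm}\label{ThmA}
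Suppose that $Y$ carries logarithmic forms $\omega_1,\ldots,\omega_d$, where $d=\dim Y$, such that $\omega_1\wedge\cdots\wedge\omega_d\neq0$. Then every $K$-linear equivalence
\[\left\{\begin{array}{c}\text{coadmissible}\\ \w\D_X\text{-modules}\end{array}\right\}\cong
\left\{\begin{array}{c}\text{coadmissible}\\ \w\D_Y\text{-modules}\end{array}\right\}\]
is standard, for a pair $(\varphi,L)$ that is unique up to isomorphism of $L$. Every $K$-linear Morita equivalence between the abstract algebras $\w\D(X)$ and $\w\D(Y)$ also comes from such a pair.
\end{MainThm}

Thus $X\cong Y$, and the group of autoequivalences is $\Pic^\nabla(Y)\rtimes\Aut_K(Y)$, where $\Pic^\nabla$ is the group of line bundles with integrable connection. Nothing is assumed about the forms on $X$ or about its dimension. The hypothesis on $Y$ holds in the following cases.
\begin{itemize}
\item $Y$ is the analytification of a smooth affine variety whose quasi-Albanese map is generically finite onto its image. Here one uses the logarithmic $1$-forms on a good compactification, which are automatically closed.
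\item $Y$ is \'etale over a torus, a smooth affinoid or an abelian variety. This includes open polydiscs, Drinfeld's upper half spaces, and the connected components of every level of the Drinfeld and Lubin--Tate towers.
\end{itemize}
The Fourier transform shows that $d-1$ forms are not enough; see Example \ref{Curves}. For algebraic curves we obtain a complete answer.

\begin{MainThm}\label{ThmB}
Let $C$ and $C'$ be smooth geometrically connected affine curves over $K$. The categories of coadmissible $\w\D$-modules on $C^{\an}$ and $C'^{\an}$ are $K$-linearly equivalent if and only if $C^{\an}\cong C'^{\an}$. There is a non-standard equivalence between them if and only if $C\cong C'\cong\mathbb{A}^1$.
\end{MainThm}

Without any hypothesis on $Y$, the category still determines part of $\O(Y)$. Write $\O^b(Y)$ for the Banach algebra of bounded functions.

\begin{MainThm}\label{ThmC}
Every $K$-linear equivalence between the categories of coadmissible $\w\D$-modules on $X$ and on $Y$ induces an isometric isomorphism of algebras $\O^b(Y)\cong\O^b(X)$ and an isomorphism of groups $\O(Y)^\times\cong\O(X)^\times$.
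\end{MainThm}

We do not classify the equivalences for spaces with too few logarithmic forms, and we do not treat spaces that are not quasi-Stein.

\subsection{Structure of this paper}
Section \ref{Review} collects the facts about $\w\D$ that we need.

In Section \ref{Symbols} we study operators on a closed one-sided ideal of $\w\D(X)$, using Gauss norms of large radius $R$ in the cotangent directions. Theorem \ref{Liouville} says that an operator which stays bounded as $R\to\infty$ is the sum of a function on $X$ and a quasi-nilpotent operator. This function replaces the principal symbol. Proposition \ref{Taylor} then describes the ideals that carry enough quasi-nilpotent operators. Its proof uses the Taylor series from the proof of Kashiwara's equivalence in \cite[\S\S4.8--4.9]{AW2}.

In Section \ref{Bimodule} we show that the bimodule $M$ of an equivalence is such an ideal, both on $X$ and on $Y$, and that each closed $1$-form on $Y$ has a primitive acting on $M$. In Section \ref{LogForms} we prove that the primitive of a logarithmic form is bounded. This follows the pattern of Nevanlinna theory: a lemma on the logarithmic derivative is combined with Borel's growth argument. The main results are deduced in Section \ref{Main}.

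\subsection{Conventions}
We fix a uniformiser $\pi$ of $K$; the residue characteristic is arbitrary. Modules are right modules unless we say otherwise, and $K$ acts centrally on bimodules. A linear operator $T$ on a Fr\'echet space $E$ is \emph{quasi-nilpotent} if $c^kT^ke\to0$ for all $c\in K$ and $e\in E$. The letter $C$ in an estimate denotes a constant independent of $R$. Statements are cited by the number of the subsection containing them.

\section{Review of \texorpdfstring{$\w\D$}{D}-modules on quasi-Stein spaces}\label{Review}

\subsection{Affinoids}\label{Affinoids}
Let $U$ be a smooth affinoid and let $\L$ be a finitely generated $\O(U)^\circ$-submodule of $\T(U)$ that spans it over $K$. For $n\gg0$, let $D_n(U)$ be the Banach completion of $\D(U)$ with respect to the subring generated by $\O(U)^\circ$ and $\pi^n\L$. Then $\w\D(U)=\varprojlim D_n(U)$. The following was proved in \cite{AW1} for projective $\L$ and in \cite{Bode} in general; for (b) see \cite[Theorem 4.10]{Bode}.

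\begin{thm}\hfill\be
\item For $n\gg0$, $D_n(U)$ is Noetherian and flat over $D_{n+1}(U)$ on both sides.
\item Let $U'\subset U$ be an affinoid subdomain, with the lattice generated by $\L$. For $n\gg0$, $D_n(U')$ is flat over $D_n(U)$ on both sides.
\item Taking global sections is an exact equivalence from coadmissible $\w\D_U$-modules to coadmissible $\w\D(U)$-modules. Sections over $U'$ are obtained by completed base change to $\w\D(U')$.
\ee\end{thm}

If $v_1,\ldots,v_n$ is a basis of $\T(U)$ consisting of commuting vector fields, then $\w\D(U)$ is the space of series $\sum_\beta h_\beta v^\beta$ whose coefficients $h_\beta\in\O(U)$ are \emph{rapidly decreasing}: $|h_\beta|R^{|\beta|}\to0$ for every $R$. The same holds with the coefficients written on the right.

\subsection{Quasi-Stein spaces}\label{Stein}
By definition, $X$ has an admissible affinoid covering $U_1\subset U_2\subset\cdots$ such that $\O(U_{j+1})$ has dense image in $\O(U_j)$. Cartan's Theorems A and B hold on $X$ by \cite{Kiehl}. Morphisms $X\to Y$ correspond to continuous homomorphisms $\O(Y)\to\O(X)$.

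We write $A:=\w\D(X)$. For Stein spaces, part (b) below is treated in \cite[\S3]{PV}.

\begin{lem}\hfill\be
\item $\T(X)$ is a finitely generated projective $\O(X)$-module.
\item $A$ is a two-sided Fr\'echet--Stein algebra in the sense of \cite{ST}, in which $\O(X)$ and $\T(X)$ generate a dense subalgebra. Taking global sections identifies coadmissible $\w\D_X$-modules with coadmissible $A$-modules.
\item Every $A$-linear map from a coadmissible $A$-module to a Banach $A$-module is continuous.
\ee\end{lem}
\begin{proof}
(a) Suppose that finitely many global sections generate $\T$ outside a closed analytic subset $Z$. Choose a point on each irreducible component of $Z$. These points form a closed analytic subset, so by Theorem B of Cartan there are $\dim X$ further sections that generate $\T$ at all of them. This lowers $\dim Z$. By induction $\T$ is a quotient of some $\O^r$, and the quotient map splits by the same theorem.

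(b) Use one finite generating set of $\T(X)$ to define the lattices on all the $U_j$. If $n_j$ increases fast enough, then by Theorem \ref{Affinoids} the algebras $A_j:=D_{n_j}(U_j)$ are Noetherian and the maps $A_{j+1}\to D_{n_{j+1}}(U_j)\to A_j$ are flat. The subalgebra generated by $\O(X)$ and $\T(X)$ has dense image in each $A_j$. The $A_j$ are cofinal among the $D_n(U_j)$. Hence $A=\varprojlim A_j$, and a coherent sheaf for $(A_j)$ amounts to a compatible family of coadmissible $\w\D(U_j)$-modules.

(c) The action on the Banach module extends to some $A_j$. A map from a coadmissible module $E$ therefore factors through the finitely generated $A_j$-module $E\otimes_AA_j$, on which it is continuous.
\end{proof}

We use the results of \cite[\S3]{ST} freely. In particular $A_j$ is flat over $A$, maps between coadmissible modules are continuous and strict, and a submodule of a coadmissible module is coadmissible if and only if it is closed. By flatness and the Five Lemma, an extension of coadmissible modules is coadmissible.

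\subsection{Standard equivalences}\label{Standard}
Let $(L,\nabla)$ be a line bundle with integrable connection on $X$ and let $\N$ be a coadmissible $\w\D_X$-module. Vector fields act on $\N\otimes_\O L$ by
\begin{equation}\label{Twist}
(n\otimes l)v=nv\otimes l-n\otimes\nabla_vl.
\end{equation}
On an affinoid $U$ where $L$ has a generator $l$ with $\nabla l=\alpha\otimes l$, this is the twist of $\N$ by the automorphism $v\mapsto v-\alpha(v)$ of $\D(U)$. That automorphism extends to $D_n(U)$ for $n\gg0$. So $-\otimes_\O L$ is an autoequivalence of the category of coadmissible $\w\D_X$-modules, with inverse $-\otimes_\O L^{-1}$.

\section{Operators on one-sided ideals}\label{Symbols}

The results of this section are stated for left ideals. Their mirror images for right ideals are proved in the same way, writing coefficients on the right.

\subsection{Gauss norms}\label{Gauss}
Let $n=\dim X$. A \emph{chart} is a connected affinoid subdomain $U$ of $X$ together with $x_1,\ldots,x_n\in\O(X)$ whose differentials form a basis of $\Omega^1(U)$. Charts cover $X$ admissibly. Let $\partial_1,\ldots,\partial_n$ be the dual basis and let $S=\O(U)$.

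The ring $S^\circ$ is a normal Noetherian domain, topologically of finite type over the valuation ring of $K$ \cite[\S6.4]{BGR}. Each minimal prime $\eta$ over $\pi S^\circ$ defines a discrete absolute value $|\cdot|_\eta$ on $S$ extending that of $K$. We call these primes the \emph{Shilov points} of $U$. The supremum norm of $S$ is $\max_\eta|\cdot|_\eta$. Let $F=F_\eta$ be the completion of the fraction field of $S$ at $\eta$, and let $\widetilde F$ be its residue field. A non-zero scalar multiple of $\partial_i$ preserves $S^\circ$, and hence its localisation at $\eta$. So the $\partial_i$ extend to bounded derivations of $F$, of norm at most $C_0$, say.

For $R>C_0$, let $H=H_{\eta,R}$ be the completion of $F(\xi_1,\ldots,\xi_n)$ for the Gauss norm $|\cdot|_R=|\cdot|_{\eta,R}$ with $|\xi_i|_R=R$. Write $a\cdot b$ for its commutative product. The $\partial_i$ act on $H$, killing the $\xi_j$, with norm at most $C_0$. The operator $\partial_\xi^\beta/\beta!$ has norm at most $R^{-|\beta|}$. Hence the usual formula for composing symbols,
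\[ab:=\sum_\beta\frac{\partial_\xi^\beta a}{\beta!}\cdot\partial^\beta b,\]
converges and defines an associative product on $H$. It satisfies $ca=c\cdot a$ for $c\in F$, and
\begin{equation}\label{Star}
|ab-a\cdot b|_R\le\frac{C_0}{R}|a|_R|b|_R,\qquad [a,x_i]=\frac{\partial a}{\partial\xi_i}.
\end{equation}
We give $H$ this product unless a dot is written.

\begin{lem}\hfill\be
\item $H$ is a skew field and its norm is multiplicative.
\item Sending $\sum h_\beta\partial^\beta$ to $\sum h_\beta\xi^\beta$ gives embeddings of rings $A\subset\w\D(U)\subset H$. The norms $|\cdot|_{\eta,R}$ define the topology of $\w\D(U)$ and, as $U$ varies, that of $A$.
\item $A$ is a left and right Ore domain. Its skew field of fractions $Q$ embeds in every $H$.
\ee\end{lem}
\begin{proof}
(a) Multiplicativity follows from (\ref{Star}). If $a\cdot b=1$, then $ab$ and $ba$ are at distance less than $1$ from $1$, so they are units.

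(b) Only the injectivity of $A\to\w\D(U)$ needs comment. If a section vanishes on one chart, then its coefficients vanish on each chart meeting it by the identity principle, and $X$ is connected.

(c) If two non-zero principal left (or right) ideals had zero intersection, then $A^2$ would embed in $A$. By flatness $A_j^2$ would embed in $A_j$, which is impossible for a non-zero Noetherian ring.
\end{proof}

The same statements hold with $X$ replaced by a chart. Elements of $\w\D(U)$ become entire functions of $\xi$ over $F$. For a non-zero entire function $a$, the function $\log|a|_R$ of $\log R$ is convex, non-decreasing and piecewise linear with integer slopes. If $R\in|K^\times|$ and $|a|_R=1$, then the reduction of $a$ is a polynomial over $\widetilde F$ in $n$ variables, and its total degree is the slope immediately to the right of $\log R$.

\subsection{Derivations}\label{Derivations}
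Let $\alpha$ be a closed $1$-form on $X$. On a chart write $\alpha=\sum\alpha_i\,dx_i$, and put $\alpha_\beta=\partial^{\beta-e_i}\alpha_i$ for any $i$ with $\beta_i>0$. The formula
\[\delta_\alpha(a):=\sum_{\beta\neq0}\alpha_\beta\cdot\frac{\partial_\xi^\beta a}{\beta!}\]
is the commutator $[a,\theta]$ with a formal primitive $\theta$ of $\alpha$. It defines an $F$-linear derivation of $H$ which preserves $\w\D(U)$, and
\begin{equation}\label{DeltaBound}
|\delta_\alpha(a)|_R\le(C/R)|a|_R .
\end{equation}
These derivations glue to the unique continuous derivation $\delta_\alpha$ of $A$ that kills $\O(X)$ and sends $v\in\T(X)$ to $\alpha(v)$. Any two of them commute, and $\delta_{df}(a)=[a,f]$. We need the following computation of the first Hochschild cohomology group; compare \cite{PV}.

\begin{lem} Every continuous derivation $\delta$ of $A$ has the form $[t,-]+\delta_\alpha$ for some $t\in A$ and some closed $1$-form $\alpha$.
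\end{lem}
\begin{proof}
On a chart $U$ put $u_i=\delta(x_i)$. Applying $\delta$ to $[x_i,x_j]=0$ gives $\partial u_i/\partial\xi_j=\partial u_j/\partial\xi_i$. Entire series can be integrated termwise, so there is a unique $t\in\w\D(U)$ with $t(1)=0$ and $[t,x_i]=u_i$ for all $i$. The derivation $\delta'=\delta-[t,-]\colon A\to\w\D(U)$ kills the $x_i$.

The centraliser of the $x_i$ in $\w\D(U)$ is $\O(U)$. So $\delta'$ restricts to a continuous derivation $\O(X)\to\O(U)$. This factors through $\Omega^1(U)$ and kills the $x_i$, so it is zero. Thus $[t,f]=\delta(f)$ for all $f\in\O(X)$. It follows that $t$ does not depend on the coordinates, and these elements glue to give $t\in A$.

For $v\in\T(X)$ we have $[\delta'(v),x_i]=\delta'(v(x_i))=0$, so $\delta'(v)\in\O(X)$. The map $v\mapsto\delta'(v)$ is a $1$-form $\alpha$, and applying $\delta'$ to $[v,v']$ shows that $\alpha$ is closed. Finally $\delta'=\delta_\alpha$ by density.
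\end{proof}

\subsection{Derivations of an ideal}\label{IdealOps}
Let $M$ be a non-zero closed left ideal of $A$, and let $\M\subset\w\D_X$ be the corresponding coadmissible sheaf. On a chart, $\M(U)$ is the closure of $\w\D(U)M$.

\begin{defn} An \emph{$\alpha$-derivation} of $M$ is a $K$-linear map $T\colon M\to M$ such that $T(am)=\delta_\alpha(a)m+aT(m)$ for all $a\in A$ and $m\in M$.
\end{defn}

The map $T-\delta_\alpha\colon M\to A$ is left $A$-linear. By Lemma \ref{Gauss}(c) there is a unique $q=q_T\in Q$ such that
\begin{equation}\label{Tq}
T(m)=\delta_\alpha(m)+mq.
\end{equation}
This formula extends $T$ to a bounded $F$-linear operator on each $H$. In particular $T$ is continuous, and it extends to an $\alpha$-derivation of each $\M(U)$. If $s\in\O(X)$, then $T-s\colon m\mapsto T(m)-sm$ is an $(\alpha+ds)$-derivation with $q_{T-s}=q_T-s$.

\begin{lem} Let $m\in M$ be non-zero and put $\rho(R)=\limsup_k|T^km|_R^{1/k}$.
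\be
\item $\log\rho(R)$ is a convex non-decreasing function of $\log R$, and
\[\max(\rho(R),C/R)=\max(|q|_R,C/R)\]
with $C$ as in (\ref{DeltaBound}). If $\alpha=0$ then $\rho(R)=|q|_R$.
\item $T$ is quasi-nilpotent if and only if $|q|_{\eta,R}=O(1/R)$ for every chart and every Shilov point $\eta$. In that case $T$ has norm $O(1/R)$ on $H_{\eta,R}$. It is enough to test quasi-nilpotence on the single element $m$.
\ee\end{lem}
\begin{proof}
(a) Convexity and monotonicity pass to upper limits. If $|q|_R>C/R$, then $|Ta|_R=|q|_R|a|_R$ for all $a\in H$ by (\ref{DeltaBound}) and (\ref{Tq}). Otherwise $T$ has norm at most $C/R$.

(b) If $c^kT^km\to0$ for all $c$, then $\rho=0$ and so $|q|_R\le C/R$. Conversely, if $|q|_R=O(1/R)$ then $T$ has norm $O(1/R)$. Since $|\cdot|_{R_0}\le|\cdot|_R$ on $M$ for every $R\ge R_0$, it follows that $T$ is quasi-nilpotent.
\end{proof}

We call $T$ \emph{bounded} if $|q_T|_{\eta,R}$ is bounded as $R\to\infty$, for every chart and every Shilov point $\eta$.

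\subsection{Lemma}\label{Pointwise}
\emph{Let $T$ be bounded and let $\eta$ be a Shilov point of a chart. Then there is $s_\eta\in F_\eta$ such that $|q_T-s_\eta|_R=O(1/R)$, and $T-s_\eta$ has norm $O(1/R)$ on $H_{\eta,R}$.}
\begin{proof}
Since $|q|_R$ is bounded, (\ref{Star}), (\ref{DeltaBound}) and (\ref{Tq}) give a constant $C$ such that
\begin{equation}\label{Almost}
|(T-c)a-(q-c)\cdot a|_R\le(C/R)|a|_R
\end{equation}
for all $a\in H$, all $c\in F$ and all large $R$. Fix a non-zero $m\in M$. Because $T$ is $F$-linear, $(T-c)^km$ is an $F$-linear combination of the $T^jm$. So it is an entire function which does not depend on $R$. Put
\[\rho(c):=\limsup_k|(T-c)^km|_R^{1/k}.\]
As a function of $\log R$, its logarithm is convex, non-decreasing and bounded above. Hence $\rho(c)$ does not depend on $R$. As in Lemma \ref{IdealOps},
\begin{equation}\label{Rho}
\max(\rho(c),C/R)=\max(|q-c|_R,C/R).
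\end{equation}
In particular $\rho(c)=\lim_R|q-c|_R$, and taking $R\in|K^\times|$ shows that $\rho(c)\in|F|$.

Suppose that $\rho(c)=|e|$ for some $e\in F^\times$. Put $T_1=(T-c)/e$ and $q_1=(q-c)/e$. For all large $R$ we have $|q_1|_R=1$, and $T_1$ is an isometry. Fix such an $R\in|K^\times|$ with $C/R<|e|$, and multiply $m$ by an element of $F$ so that $|m|_R=1$. By (\ref{Almost}), the reduction of $T_1^km$ is $\bar q_1^{\,k}\bar m$. This is a polynomial for every $k$, so $\bar q_1$ is a polynomial. Moreover $T_1^km$ and $m$ have the same norm at every radius larger than $R$, so their reductions have the same degree. Hence $\bar q_1\in\widetilde F$. Let $c'\in F$ lift it. Then $|q-c-ec'|_R<|e|$, and (\ref{Rho}) gives $\rho(c+ec')<\rho(c)$.

As $F$ is complete and discretely valued, repeating this step either terminates or converges. In both cases we obtain $s_\eta\in F$ with $\rho(s_\eta)=0$. Now apply (\ref{Rho}) and (\ref{Almost}).
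\end{proof}

\subsection{A Liouville theorem}\label{Liouville}
Here is the main result of Section \ref{Symbols}.

\begin{thm} Let $T$ be a bounded $\alpha$-derivation of $M$. There is a unique $s\in\O(X)$ such that $T-s$ is quasi-nilpotent.
\end{thm}
We call $s$ the \emph{symbol} of $T$.
\begin{proof}
By Lemma \ref{IdealOps}(b), a solution on a chart is unique and restricts to a solution on each smaller chart. So it is enough to work on one chart $U$, with $S=\O(U)$. Let
\[s=(s_\eta)\in\prod_\eta F_\eta\]
be given by Lemma \ref{Pointwise}. We must show that the subring $E:=S[s]$ of this product is equal to $S$. Give $E$ the maximum norm and let $E^\circ$ be its unit ball. Let $\Lambda_\eta\subset\widetilde F_\eta$ be the normalisation of $S^\circ/\eta$. It is a finite $S^\circ$-module.

We claim first that if $r\in E^\circ$, then $\bar r_\eta\in\Lambda_\eta$ for every $\eta$. Write $r=p(s)$ for a polynomial $p$ over $S$. By Lemma \ref{Pointwise} we can choose $R$ so large that $p(T)-r_\eta$ has norm less than $1$ on $H_{\eta,R}$ for all $\eta$. Then the same is true of $p(T)^k-r_\eta^k$, and $p(T)$ has norm at most $1$. Fix $\eta$ and a non-zero $m\in M$. Choose a monomial $\xi^\beta$ at which $|m|_{\eta,R}$ is attained, and let $u_k\in S$ be the coefficient of $\xi^\beta$ in $p(T)^km\in\M(U)$. The sequence $(u_k)$ is bounded at every Shilov point, so it lies in some $\pi^{-j}S^\circ$. Also
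\[|u_k-r_\eta^ku_0|_\eta<|u_0|_\eta .\]
The $S^\circ$-module $\{u\in\pi^{-j}S^\circ:|u|_\eta\le|u_0|_\eta\}$ is finitely generated, and its image in $\widetilde F_\eta$ under $u\mapsto\overline{u/u_0}$ contains all powers of $\bar r_\eta$. This proves the claim.

Next we show that $E^\circ$ is a finite $S^\circ$-module. The norm takes finitely many values $\gamma$ in $(|\pi|,1]$. So $E^\circ/\pi E^\circ$ has a finite filtration with quotients
\[E_{\le\gamma}/E_{<\gamma}\subset\prod_\eta(F_\eta)_{\le\gamma}/(F_\eta)_{<\gamma}.\]
The factor at $\eta$ is zero unless $\gamma=|\varpi|_\eta$ for some $\varpi\in F_\eta$. In that case choose $e\ge1$ and $k$ with $\gamma^e=|\pi|^k$, and write the reduction of $\varpi^e/\pi^k$ as $a/b$ with $a,b\in\Lambda_\eta$. Let $r\in E_{\le\gamma}$ and let $y$ be the reduction of $r_\eta/\varpi$. The claim applied to $r^e/\pi^k$ gives $y^ea/b\in\Lambda_\eta$. Hence $(ay)^e\in\Lambda_\eta$, and $y\in a^{-1}\Lambda_\eta$ by normality. Thus each quotient is finitely generated, and so is $E^\circ/\pi E^\circ$. Since $E^\circ$ is $\pi$-adically separated and $S^\circ$ is complete, $E^\circ$ is finitely generated.

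Finally, let $\Sigma$ be the semilocalisation of $S^\circ$ at its Shilov points. Then $\Sigma/\pi\Sigma=\prod_\eta F_\eta^\circ/\pi F_\eta^\circ$, and this ring contains $E^\circ/\pi E^\circ$. Localising, we find that $\Sigma E^\circ=\Sigma+\pi\Sigma E^\circ$. By Nakayama's Lemma $E^\circ\subset\Sigma$. So $E$ is a finite extension of $S$ inside its fraction field, and $E=S$ because $S$ is normal.
\end{proof}

\subsection{Taylor expansions}\label{Taylor}
The next result is a form of Kashiwara's Lemma. The operators $\Pi N^\beta/\beta!$ in its proof are the several-variable versions of the maps $e_j$ of \cite[\S4.8]{AW2}.

\begin{prop} Let $U$ be a chart, $S=\O(U)$, and let $I$ be a non-zero closed left ideal of $\w\D(U)$. Let $\alpha_1,\ldots,\alpha_n$ be a basis of $\Omega^1(U)$ consisting of closed forms. Suppose that $N_i$ is a quasi-nilpotent $\alpha_i$-derivation of $I$ for each $i$, and that the $N_i$ commute. Put $L=\bigcap_i\ker N_i$. Then
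\be
\item $L$ is isomorphic to a non-zero ideal of $S$, so that $\End_S(L)=S$;
\item the multiplication map $\w\D(U)\otimes_SL\to I$ is bijective.
\ee\end{prop}
\begin{proof}
The dual basis $v_1,\ldots,v_n$ consists of commuting vector fields, because the $\alpha_i$ are closed. The $N_i$ are $S$-linear and $[N_i,v_j]=\delta_{ij}$ as operators on $I$. By Lemma \ref{IdealOps}(b), the family $(N^\beta m)$ is rapidly decreasing in each norm. Since $|1/\beta!|$ grows at most exponentially,
\[\Pi(m):=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}v^\beta N^\beta m\]
defines a continuous operator on $I$. It is the identity on $L$, and telescoping gives $N_i\Pi=0$ and $\Pi v_i=0$. The binomial theorem gives
\[m=\sum_\beta v^\beta l_\beta,\qquad l_\beta=\Pi(N^\beta m)/\beta!\in L.\]
The family $(l_\beta)$ is rapidly decreasing. Applying $\Pi N^\beta$ shows that the coefficients in any convergent expansion of this shape are unique. In particular $L\neq0$.

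Let $l,l'\in L$ be non-zero. By the Ore condition, $al=a'l'$ for some non-zero elements $a=\sum v^\beta h_\beta$ and $a'=\sum v^\beta h'_\beta$. Uniqueness gives $h_\beta l=h'_\beta l'$ for all $\beta$. So the torsion-free $S$-module $L$ has rank one. Some left coefficient map $\w\D(U)\to S$ is non-zero on $L$, and it is then injective on $L$. As $S$ is normal, this proves (a).

Since $L$ is closed in $I$ and finitely generated over $S$, it carries its canonical Banach topology by the Open Mapping Theorem. A finite presentation of $L$ identifies $\w\D(U)\otimes_SL$ with the space of series $\sum v^\beta\otimes l_\beta$ with rapidly decreasing coefficients. Part (b) follows.
\end{proof}

\section{The bimodule of an equivalence}\label{Bimodule}

From now on $A=\w\D(X)$ and $B=\w\D(Y)$, and $\Phi$ is a $K$-linear equivalence of one of two kinds: from coadmissible $A$-modules to coadmissible $B$-modules, or from all $A$-modules to all $B$-modules. Let $\Psi$ be a quasi-inverse and put
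\[M:=\Phi(A),\qquad P:=\Psi(B).\]
In the second case these are finitely generated projective modules, so in both cases they are coadmissible. We have $\End_B(M)=A$ and $\End_A(P)=B$. Thus $M$ is an $(A,B)$-bimodule, and
\begin{equation}\label{Adjoint}
M\cong\Hom_A(P,A),\qquad\Psi\cong\Hom_B(M,-).
\end{equation}
In particular this bimodule determines $\Phi$ up to isomorphism.

\subsection{Automatic continuity}\label{AutoCont}
The proof of the following Lemma is a gliding hump argument of a standard type; see \cite{JS}.

\begin{lem} Every $K$-algebra isomorphism from a Fr\'echet algebra $E$ to $A$ is a homeomorphism.
\end{lem}
\begin{proof}
Identify $E$ with $A$ as an algebra. Fix a chart $U$ and put $S=\O(U)$. The left coefficient maps $A\to S$ are continuous and jointly injective. By the Closed Graph and Open Mapping Theorems, it suffices to show that each of them is continuous as a map $\lambda\colon E\to S$.

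Choose a non-zero $f\in\O(X)$ with a zero on $U$. The ideals $f^lS$ are closed and have zero intersection. Let $\lambda_{k,l}\colon E\to S/f^lS$ send $e$ to the class of $\lambda(f^ke)=f^k\lambda(e)$. Suppose that for some $k$ all the $\lambda_{k,l}$ are continuous. If $e_i\to0$ and $\lambda(e_i)\to u$, then $f^ku\in\bigcap_lf^lS=0$. So $\lambda$ has closed graph and we are done.

Otherwise there are integers $k_1<k_2<\cdots$ such that each $\lambda_{k_i,k_{i+1}}$ is discontinuous. Fix a translation-invariant metric on $E$. We can choose $e_i\in E$ inductively so that $f^je_i$ is within $2^{-i}$ of $0$ for all $j\le k_i$, and
\[\|\lambda_{k_i,k_{i+1}}(e_i)\|>\max\Big(i,\ \big\|\lambda\big(\textstyle\sum_{j<i}f^{k_j}e_j\big)\big\|\Big).\]
Let $e=\sum_jf^{k_j}e_j$. The sum of the terms with $j>i$ lies in $f^{k_{i+1}}E$. Reducing $\lambda(e)$ modulo $f^{k_{i+1}}S$ therefore gives $\|\lambda(e)\|>i$ for every $i$, which is absurd.
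\end{proof}

\begin{prop} $M$ is a coadmissible left $A$-module, and its canonical topologies over $A$ and over $B$ coincide.
\end{prop}
\begin{proof}
The dual of a coadmissible module over a two-sided Fr\'echet--Stein algebra is coadmissible \cite[Lemma 8.4]{ST}, so the first statement follows from (\ref{Adjoint}). Write $B=\varprojlim B_j$ and $M_j=M\otimes_BB_j$. Then $\End_B(M)=\varprojlim\End_{B_j}(M_j)$ is a Fr\'echet algebra. By the Lemma, each $M_j$ is a Banach left $A$-module. By Lemma \ref{Stein}(c), the maps $M\to M_j$ are continuous for the topology over $A$. Now apply the Open Mapping Theorem.
\end{proof}

\subsection{The bimodule as an ideal}\label{AsIdeal}
\begin{lem} $M$ is isomorphic as a left $A$-module to a non-zero closed left ideal of $A$, and as a right $B$-module to a non-zero closed right ideal of $B$. Under the first identification, $B$ acts by right multiplication through an embedding $B\subset Q$, and $Q$ is the skew field of fractions of $B$.
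\end{lem}
\begin{proof}
View $M$ as $\Hom_A(P,A)$ and $P$ as $\Hom_A(A,P)$. Composition gives associative pairings $M\times P\to A$ and $P\times M\to B$. Let $m\in M$ and $p\in P$ be non-zero. The functors $\Hom_A(P,-)\cong\Phi$ and $\Hom_A(A,-)$ are faithful, so there are $m'\in M$ and $p'\in P$ with $pm'\neq0$ and $mp'\neq0$.

Suppose that $mp=0$. Then $(p'm)(pm')=0$ in the domain $B$, so $p'm=0$. But then $(mp')^2=0$ in the domain $A$, a contradiction. Hence $mp\neq0$. Since $(mp)^2\neq0$, also $pm\neq0$.

Fix $p\neq0$. The maps $m\mapsto mp$ and $m\mapsto pm$ embed $M$ into $A$ and into $B$, and their images are closed by coadmissibility. The second embedding shows that $B$ acts faithfully on $M$. It acts by left $A$-linear maps, so (\ref{Tq}) gives an embedding $B\subset Q$. Since $m'(pm)p=(m'p)(mp)$, this embedding sends $pm$ to $mp$. So $B$ contains a non-zero left ideal of $A$, and therefore generates $Q$ as a skew field.
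\end{proof}

Until further notice we regard $M$ as a left ideal of $A$. For a non-zero $m\in M$, the map $B\to A$ given by $b\mapsto mb$ is continuous by Proposition \ref{AutoCont}. Hence \emph{each embedding $B\subset H_{\eta,R}$ is continuous}. In particular, the restriction of $|\cdot|_{\eta,R}$ to $\O(Y)$ is a point of the Berkovich spectrum of one of the affinoids exhausting $Y$.

\subsection{Primitives of closed forms}\label{Primitive}
\begin{prop} Let $\omega$ be a closed $1$-form on $Y$. There is a closed $1$-form $\alpha$ on $X$ and an $\alpha$-derivation $T$ of $M$ such that
\begin{equation}\label{RightLeibniz}
T(mb)=T(m)b+m\,\delta_\omega(b)\qquad\text{for all }m\in M,\ b\in B.
\end{equation}
Moreover $\delta_\omega(f)=[f,q_T]$ in $Q$ for all $f\in\O(X)$.
\end{prop}
Here $\delta_\omega$ has been extended from $B$ to its skew field of fractions $Q$.
\begin{proof}
Let $B$ act on $M\oplus M$ by $(m,m')b=(mb,\,m\delta_\omega(b)+m'b)$. This is an extension of $M$ by itself, so it is coadmissible. Since $M=\Phi(A)$ is a projective object, the extension has a section $m\mapsto(m,\nabla m)$. Then $\nabla$ satisfies (\ref{RightLeibniz}). The same formula makes each $M_j\oplus M_j$ a Banach $B$-module, so $\nabla$ is continuous by Lemma \ref{Stein}(c).

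For $a\in A$ the commutator $[\nabla,a]$ is right $B$-linear, so it lies in $\End_B(M)=A$. The resulting derivation of $A$ has closed graph, and hence is continuous. By Lemma \ref{Derivations} it equals $[t,-]+\delta_\alpha$. Then $T:=\nabla-t$ is an $\alpha$-derivation satisfying (\ref{RightLeibniz}).

Substituting (\ref{Tq}) into (\ref{RightLeibniz}) gives $\delta_\omega(b)=\delta_\alpha(b)+[b,q_T]$ for $b\in B$. Both sides are derivations of $Q$, so they agree on all of $Q$ by Lemma \ref{AsIdeal}. Finally, $\delta_\alpha$ kills $\O(X)$.
\end{proof}

\section{Logarithmic forms}\label{LogForms}

Throughout this section $\omega$ is a logarithmic form on $Y$, and $\eta$ is a Shilov point of a chart of $X$.

\subsection{The lemma on the logarithmic derivative}\label{LogDer}
\begin{prop} There is a constant $C$ such that $|\delta_\omega(b)|_R\le(C/R)|b|_R$ for all $b\in Q$ and all large $R$.
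\end{prop}
\begin{proof}
Write $\omega=f^\ast\omega'$ with $f\colon Y\to Z\setminus\Delta$ as in Definition \ref{Results}. Cover $Z$ by finitely many affinoids $Z'$, each with \'etale coordinates $g_1,\ldots,g_k$ such that $\Delta\cap Z'$ is defined by $g_1\cdots g_r$. For $j>r$ replace $g_j$ by $1+\pi^eg_j$ with $e$ large. Then all the $g_j$ are invertible off $\Delta$, and
\[\omega'=\sum_ja_j\,dg_j/g_j\qquad\text{with }a_j\in\O(Z').\]
Put $\vartheta_j=g_j\,\partial/\partial g_j$. For $\beta\neq0$ put $c_\beta=\vartheta^{\beta-e_j}a_j$, for any $j$ with $\beta_j>0$; this is well defined because $\omega'$ is closed. There is a constant $C_1$, the same for all the finitely many $Z'$, such that $|c_\beta|_{\sup}\le C_1^{|\beta|}$.

Fix a large $R$ and let $H=H_{\eta,R}$. By \S\ref{AsIdeal}, the norm of $H$ defines a point of the Berkovich spectrum of an affinoid $V$ in the exhaustion of $Y$. This point lies in a rational subdomain $W$ of $V$ with $f(W)\subset Z'$ for some $Z'$. The homomorphism $\O(Y)\to H$ therefore extends to a homomorphism $\O(W)\to H$ which is contractive for the supremum norm. We may define $W$ using global functions, so that $\O(Y)[1/h_0]$ is dense in $\O(W)$ for some $h_0\in\O(Y)$. For $v\in\T(Y)$, the relation $[v,h]=v(h)$ holds in $H$ for $h$ in this dense subring, and hence for all $h\in\O(W)$. As $\T(W)=\O(W)\otimes_{\O(Y)}\T(Y)$, we obtain a ring homomorphism $\D(W)\to H$ compatible with $B\subset H$ on $\O(Y)$ and $\T(Y)$. We pull back $|\cdot|_R$ along it.

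Let $u_j=f^\ast g_j\in\O(W)^\times$. The automorphism $\tau_j(b)=u_j^{-1}bu_j$ of $\D(W)$ is locally unipotent, so $\ell_j:=\log\tau_j$ is defined. By (\ref{Star}), $|(\tau_j-1)b|_R\le(C_0/R)|b|_R$. The series for the logarithm then gives
\begin{equation}\label{Ell}
|\ell_j(b)|_R\le(C_0/R)|b|_R
\end{equation}
once $R$ exceeds a bound depending only on $C_0$ and $K$.

We claim that for $b\in\D(W)$ we have the finite expansion
\begin{equation}\label{LogTaylor}
\delta_\omega(b)=\sum_{\beta\neq0}\frac{1}{\beta!}f^\ast(c_\beta)\,\ell^\beta(b).
\end{equation}
This may be checked after a finite extension of $K$, in a small neighbourhood of a rational point. There $\omega'=d\theta$ for a convergent power series $\theta$ in the coordinates $g_j$, and $\delta_\omega(b)=[b,f^\ast\theta]$. The identity
\[b\,f^\ast h=\sum_\beta\frac{1}{\beta!}f^\ast(\vartheta^\beta h)\,\ell^\beta(b)\]
holds when $h=g^\nu$ is a monomial, because it then reads $bu^\nu=u^\nu\exp(\sum\nu_j\ell_j)(b)$. By continuity it holds for $h=\theta$, which proves the claim.

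By (\ref{Ell}) and (\ref{LogTaylor}),
\[|\delta_\omega(b)|_R\le\max_{\beta\neq0}|\beta!|^{-1}(C_0C_1/R)^{|\beta|}\,|b|_R\le(C/R)|b|_R\]
for large $R$. Although $W$ depends on $R$, the constant $C$ does not. This proves the estimate on a dense subalgebra of $B$. It extends to $B$ by continuity, and to $Q$ by the Leibniz rule and the multiplicativity of the norm.
\end{proof}

\subsection{Proposition}\label{Growth}
\emph{The operator $T$ attached to $\omega$ by Proposition \ref{Primitive} is bounded.}
\begin{proof}
Let $q=q_T$, which we may assume is non-zero. By (\ref{Star}) and Proposition \ref{Primitive}, $\partial q/\partial\xi_i=-\delta_\omega(x_i)$. So Proposition \ref{LogDer} gives
\begin{equation}\label{Euler}
\Big|\sum_i\xi_i\cdot\frac{\partial q}{\partial\xi_i}\Big|_R\le C\qquad\text{for all large }R.
\end{equation}
Put $h(t)=\log|q|_{e^t}$. Since $q$ is a quotient of two elements of $A$, the function $h$ is continuous and piecewise linear with integer slopes. Suppose that it is unbounded above as $t\to\infty$. By Lemma \ref{IdealOps}(a), it then agrees for large $t$ with an unbounded convex non-decreasing function. So its slopes are positive on some interval $[t_0,\infty)$.

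Let $t>t_0$ be such that no positive power of $R=e^t$ lies in $|K^\times|$. This excludes only countably many $t$. Then $|q|_R\in|F^\times|R^k$ for a unique integer $k$, namely $k=h'(t)$. Let $F'$ be the completion of $F(\xi_2/\xi_1,\ldots,\xi_n/\xi_1)$. As a commutative field, $H$ consists of the Laurent series $\sum_{j\in\mathbb{Z}}c_j\cdot\xi_1^j$ with $c_j\in F'$ and $|c_j|R^j\to0$, and its norm is $\max|c_j|R^j$. The dominant term of $q$ has $j=k$, and the Euler operator in (\ref{Euler}) multiplies the $j$th term by $j$. Hence
\[|k|\,|q|_R\le C,\]
where $|k|$ is the absolute value of $k$ in $K$.

There is a real number $c\ge1$ with $|k|\ge k^{-c}$ for all positive integers $k$. Therefore $e^{h(t)}\le C\,h'(t)^c$, or equivalently
\[\frac{d}{dt}\,e^{-h(t)/c}\le-\frac{1}{c\,C^{1/c}},\]
for all but countably many large $t$. Integrating shows that $e^{-h/c}$ eventually becomes negative, a contradiction.
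\end{proof}

\subsection{Corollary}\label{Nilpotents}
\emph{Let $\omega_1,\ldots,\omega_d$ be logarithmic forms on $Y$. There are commuting quasi-nilpotent operators $N_1,\ldots,N_d$ on $M$ which commute with the left action of $\O(X)$ and satisfy}
\[N_i(mb)=N_i(m)b+m\,\delta_{\omega_i}(b)\qquad\text{\emph{for all} }m\in M,\ b\in B.\]
\begin{proof}
Let $T_i$ be given by Proposition \ref{Primitive}. By Proposition \ref{Growth} and Theorem \ref{Liouville} it has a symbol $s_i$, and we put $N_i=T_i-s_i$. It remains to see that the $N_i$ commute. Since the derivations $\delta_\alpha$ commute, $[N_i,N_j]$ is left $A$-linear. So it is right multiplication by some $q\in Q$. By Lemma \ref{IdealOps}(b) we have $|q|_R\to0$, while $|q|_R$ is non-decreasing by Lemma \ref{IdealOps}(a). Hence $q=0$.
\end{proof}

\section{Main results}\label{Main}

\subsection{Functions on \texorpdfstring{$X$}{X} have symbols on \texorpdfstring{$Y$}{Y}}\label{Psi}
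By Proposition \ref{AutoCont}, quasi-nilpotence of an operator on $M$ means the same thing over $A$ and over $B$. This allows us to pass between the two descriptions of $M$ in Lemma \ref{AsIdeal}.

\begin{prop} Suppose that $Y$ satisfies the hypothesis of Theorem \ref{ThmA}. For every $f\in\O(X)$ there is $\psi(f)\in\O(Y)$ such that $m\mapsto fm-m\psi(f)$ is quasi-nilpotent on $M$.
\end{prop}
\begin{proof}
In this proof we regard $M$ as a right ideal of $B$, with associated sheaf $\M'\subset\w\D_Y$, and we use the mirror images of the results of Section \ref{Symbols} on $Y$. The function $f$ acts right $B$-linearly, so it acts as left multiplication by an element $q$ of the skew field of fractions of $B$. By Theorem \ref{Liouville}, it suffices to show that $|q|_{\eta,R}$ is bounded for each Shilov point $\eta$ of each chart $(V,y_1,\ldots,y_d)$ of $Y$.

Write $\omega_1\wedge\cdots\wedge\omega_d=J\,dy_1\wedge\cdots\wedge dy_d$ on $V$. Then $J\neq0$ because $Y$ is connected. Choose $k$ with $|\pi^k|\le|J|_\eta$. The map $\O(V)\to F_\eta$ extends continuously to $\O(V')$ for some connected component $V'$ of the Laurent domain $V(\pi^k/J)$. The kernel of this extension is a proper ideal stable under all derivations, so it is zero. Hence $|\cdot|_{\eta,R}$ extends to a multiplicative norm on $\w\D(V')$.

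The forms $\omega_i$ are a basis of $\Omega^1(V')$. We may therefore apply Proposition \ref{Taylor} to $\M'(V')$ and the operators $N_i$ of Corollary \ref{Nilpotents}. Since $f$ commutes with the $N_i$, it acts $\O(V')$-linearly on their common kernel. So there are $h\in\O(V')$ and a non-zero $l\in\M'(V')$ with $ql=lh$. Thus $|q|_{\eta,R}=|h|_\eta$ for all large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
Regard $M$ once more as a left ideal of $A$, with sheaf $\M$. Let $(U,x_1,\ldots,x_n)$ be a chart of $X$. The operators
\[m\mapsto m\psi(x_i)-x_im\]
are commuting $dx_i$-derivations. They are quasi-nilpotent on $\M(U)$ by Proposition \ref{Psi} and Lemma \ref{IdealOps}(b), and they commute with the right action of $\O(Y)$. Let $L(U)$ be their common kernel. By Proposition \ref{Taylor},
\begin{equation}\label{Induced}
\M(U)=\w\D(U)\otimes_{\O(U)}L(U),
\end{equation}
and there is a homomorphism $\varphi_U^\ast\colon\O(Y)\to\O(U)$ such that
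\[lg=\varphi_U^\ast(g)\,l\qquad\text{for all }l\in L(U),\ g\in\O(Y).\]
Taking norms gives $|\varphi_U^\ast(g)|_\eta=|g|_{\eta,R}$. So $\varphi_U^\ast$ is injective and continuous.

For $f\in\O(X)$, the quasi-nilpotent operator $m\mapsto m\psi(f)-fm$ acts on $L(U)$ as multiplication by $\varphi_U^\ast\psi(f)-f$. This function must be zero. It follows that
\[L(U)=\{m\in\M(U): m\psi(f)=fm\text{ for all }f\in\O(X)\},\]
which does not depend on the coordinates. Hence the $L(U)$ form a subsheaf $L$ of $\M$, and the $\varphi_U^\ast$ glue to a continuous injective homomorphism $\varphi^\ast\colon\O(Y)\to\O(X)$ with $\varphi^\ast\psi=\mathrm{id}$. By the Open Mapping Theorem $\varphi^\ast$ is a topological isomorphism. So it comes from an isomorphism $\varphi\colon X\to Y$, which we use to identify $Y$ with $X$.

Let $U'\subset U$ be charts. By (\ref{Induced}) and the coadmissibility of $\M$, the map $\O(U')\otimes_{\O(U)}L(U)\to L(U')$ becomes bijective after tensoring with $\w\D(U')$. It is therefore bijective, because $\O(U')$ is a direct summand of the right $\O(U')$-module $\w\D(U')$. Thus $L$ is a coherent $\O_X$-module of rank one.

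For $v\in\T(X)$ and $l\in L(U)$ put $\nabla_vl=vl-lv$, using the two actions on $\M(U)$. The relation $[v,f]=v(f)$ shows that $\nabla_vl\in L(U)$ and that $\nabla$ is a connection. It is integrable because the two actions commute. A coherent sheaf with a connection is locally free in characteristic zero, so $L$ is a line bundle. For $a\in\w\D(U)$ we have $(al)v=avl-a\nabla_vl$, which is the rule (\ref{Twist}). By density, (\ref{Induced}) gives an isomorphism of bimodules
\[M\cong\Gamma(X,\w\D_X\otimes_\O L).\]
The right-hand side is the bimodule of the standard equivalence defined by $(\varphi,L)$. Since the bimodule determines the equivalence by (\ref{Adjoint}), $\Phi$ is standard.

For uniqueness, note that in the bimodule of the equivalence defined by any pair $(\varphi,L)$, the function $\varphi^\ast(g)$ is the symbol of right multiplication by $g$. The line bundle and its connection are then recovered by the formulas above. \qed

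\subsection{Curves}\label{Curves}
We first check that the hypothesis of Theorem \ref{ThmA} cannot be weakened to $d-1$ forms.

\begin{example} The algebra $\w\D(\mathbb{A}^{1,\an})$ consists of the series $\sum c_{ij}t^i\partial^j$ such that $|c_{ij}|R^{i+j}\to0$ for all $R$. So it has a continuous automorphism with $t\mapsto\partial$ and $\partial\mapsto-t$. Let $Z$ be a point or a space of dimension $d-1$ satisfying the hypothesis of Theorem \ref{ThmA}, and let $Y=Z\times\mathbb{A}^{1,\an}$. Then $Y$ has $d-1$ logarithmic forms with non-zero exterior product. The induced automorphism of $\w\D(Y)=\w\D(Z)\widehat\otimes_K\w\D(\mathbb{A}^{1,\an})$ exchanges $\w\D/t\w\D$, which is supported on a hypersurface, with $\w\D/\partial\w\D$, which has full support. The corresponding autoequivalence is not standard.
\end{example}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\overline C$ be the smooth completion of $C$, with genus $g$ and reduced boundary divisor $\Delta$. By Riemann--Roch, the space of global sections of $\Omega^1_{\overline C}(\log\Delta)$ has dimension $g+\deg\Delta-1$. This is zero only when $C\cong\mathbb{A}^1$. So unless both curves are isomorphic to $\mathbb{A}^1$, Theorem \ref{ThmA} applies to any equivalence or to its inverse. In the remaining case the curves are isomorphic, and the Example gives a non-standard equivalence.
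\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}
We now drop the hypothesis on $Y$. Let $G$ be the set of pairs $(f,g)\in\O(X)\times\O(Y)$ such that $N_{f,g}\colon m\mapsto mg-fm$ is quasi-nilpotent on $M$. We have
\[N_{ff',gg'}=N_{f,g}N_{f',g'}+fN_{f',g'}+f'N_{f,g}.\]
So $G$ is a subalgebra, by Lemma \ref{IdealOps}(b). The uniqueness in Theorem \ref{Liouville} and in its mirror image shows that $G$ is the graph of an isomorphism between a subalgebra of $\O(X)$ and a subalgebra of $\O(Y)$.

Let $g\in\O^b(Y)$. Each $|\cdot|_{\eta,R}$ restricts to a point of the Berkovich space of $Y$, so $|g|_{\eta,R}\le|g|_{\sup}$. By Theorem \ref{Liouville}, $(f,g)\in G$ for some $f$. Moreover
\[|f|_\eta=\lim_{R\to\infty}|g|_{\eta,R}\le|g|_{\sup}\]
for every Shilov point $\eta$ of every chart of $X$. Hence $f$ is bounded and $|f|_{\sup}\le|g|_{\sup}$.

Now let $g\in\O(Y)^\times$. By Lemma \ref{IdealOps}(a), both $|g|_{\eta,R}$ and $|g^{-1}|_{\eta,R}$ are non-decreasing in $R$. Their product is $1$, so both are constant. Thus $g$ and $g^{-1}$ have symbols, and these are mutually inverse because $G$ is a subalgebra.

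The same arguments apply with the roles of $X$ and $Y$ exchanged. So $G$ induces an isometric isomorphism $\O^b(Y)\cong\O^b(X)$ and an isomorphism $\O(Y)^\times\cong\O(X)^\times$. \qed

\end{document}
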